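# Principal bundles and adeles in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract:** Over any function field of characteristic $p$, a torsor under a smooth algebraic group induces on adelic points a trivial principal bundle over a closed subset. Smoothness can be weakened to a condition on one maximal torus. For affine groups over global fields we determine the optimal geometric hypothesis.

**Résumé.** Sur un corps de fonctions de caractéristique $p$, un torseur sous un groupe algébrique lisse induit sur les points adéliques un fibré principal trivial au-dessus d'un fermé. Nous étudions aussi le cas non lisse.

## 1 Introduction

Gille and Moret-Bailly [GMB] study torsors over the ring of adeles $\mathbf A$ attached to a field $K$ and a family $(K_v)$ of henselian valued extensions of $K$. A $G$-torsor $f:X\to Y$ induces a continuous map $f_{\rm top}:X(\mathbf A)\to Y(\mathbf A)$, with image $I$. For which $G$ is $I$ closed or locally closed, and when is $X(\mathbf A)\to I$ a principal bundle? Their Theorem 6.8 gives closedness and the bundle property for every algebraic $K$-group when $K$ has characteristic zero. In characteristic $p$ they assume that $G$ is smooth, and further restrict either its structure (Cor. 6.6) or the residue fields (Cor. 6.7, for connected groups). They also give a non-smooth counterexample.

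We extend their theorem to characteristic $p$ (Theorem 6.1). Let $K$ be the function field of a normal variety over an arbitrary field, and let the $K_v$ be its completions at the prime divisors. Then *$I$ is closed and $X(\mathbf A)\to I$ is a trivial principal bundle* for every algebraic $K$-group $G$ satisfying:

> **(T)** The largest smooth subgroup of $G$ contains, over $\overline K$, a maximal torus of $G_{\overline K}$.

This covers all smooth groups, whether or not they are connected or affine. It also covers commutative, unipotent and finite groups, and normal subgroups of smooth groups. The theorem holds for valuations of any rank, under a condition on the family which we call *almost normality*. That condition is necessary when the $K_v$ are separable over $K$.

Over a global function field we prove converses. An affine group $\Gamma$ over $\overline K$ has the above properties in all its forms, over all finite extensions of $K$, *if and only if* its tori act trivially on $\operatorname{Lie}\Gamma/\operatorname{Lie}\Gamma_{\rm red}$ (Theorem 7.2). For an individual affine group we give a necessary condition, which is also sufficient if local uniformization holds over $\mathbb F_p$ (Theorem 7.3). This sufficiency is the only conditional statement in the article. Finally, closedness of all local images does not imply that adelic images are even locally closed (§7.3).

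The closest earlier results are the following.

- Gabber, Gille and Moret-Bailly [GGMB] treat a single valued field. They prove closedness under their condition $(*)$, which asks of all tori what (T) asks of one.
- For affine commutative groups over global function fields, Rosengarten [Ro, §1.2] proves that $\mathrm H^1(O_v,G)\to \mathrm H^1(K_v,G)$ is injective for almost all $v$. With [GGMB] and the method of [GMB], this gives that case of Theorem 6.1.
- Generically trivial torsors are known to be trivial over $k[[t]]$ for smooth affine $k$-groups [FG], over geometrically regular semilocal $k$-algebras for $k$-groups satisfying $(*)$ [BCS], and over valuation rings for reductive groups [Gu].

These last results do not apply directly, since a $K$-group need not be constant or reductive over any $O_v$. It does become constant over an ultraproduct of the $O_v$, which contains $K$. We therefore prove a triviality theorem over such non-noetherian valuation rings, using [BCS] for a discrete quotient.

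In §2 we complete the discussion of almost proper morphisms in [GMB]. Section 3 introduces almost normality, and §4 reduces groups satisfying (T) to smooth groups. The triviality theorem occupies §5. The main theorem is deduced in §6, and §7 treats global fields.

## 2 Adelic preliminaries

### 2.1 Conventions

All fields have characteristic $p>0$. An *algebraic $k$-group* is a $k$-group scheme of finite type. Its largest smooth subgroup $G^\natural$ commutes with separable field extensions, and $G^\natural(F)=G(F)$ for $F/k$ separable [CGP, C.4.1]. Torsors are right fppf torsors. Over a henselian local ring, a torsor under a smooth group is trivial as soon as its special fibre is. For a valuation ring $O$, we write $\mathfrak m$, $\kappa$, $F$ and $|\cdot|$ for its maximal ideal, residue field, fraction field and valuation.

A continuous map has *enough local sections* if a continuous local section passes through each point of its source. It is *strict* if its image carries the quotient topology. A henselian valued field $k$ is *admissible* if $\widehat k/k$ is separable. For a $G$-torsor $X\to Y$ of separated schemes of finite type over a henselian valued field $k$, we use two known facts.

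- **(L1)** If $G$ is smooth, then $X(k)\to Y(k)$ has enough local sections and its image is open and closed ([GMB, Prop. 3.5], [GGMB, Prop. 3.4.1]).
- **(L2)** If $k$ is admissible, the image is locally closed and $X(k)$ is a principal $G(k)$-bundle over it [GGMB, Th. 1.2].

### 2.2 The "almost proper" property

Let $(K_v)_{v\in V}$ be henselian, nontrivially valued fields with valuation rings $O_v$. For $S\subset V$ finite, put $\mathbf A_S=\prod_{v\in S}K_v\times\prod_{v\notin S}O_v$, and let $\mathbf A=\varinjlim\mathbf A_S$.

An *adelic $G$-torsor* is a $G$-torsor $f:X\to Y$, where $G$, $X$ and $Y$ are separated $\mathbf A$-schemes of finite presentation. The morphism $f$ has a separated, finitely presented model $\mathfrak X\to\mathfrak Y$ over some $\mathbf A_S$. The space $X(\mathbf A)$ is the union of the open subspaces
$$\mathfrak X(\mathbf A_{S'})=\prod_{v\in S'}X(K_v)\times\prod_{v\notin S'}\mathfrak X(O_v)\qquad(S'\supset S),$$
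each with the product topology [GMB, §4]. We write $I$, $I_v$ and $J_v$ for the images of $X(\mathbf A)$, $X(K_v)$ and $\mathfrak X(O_v)$. As in [GMB, Def. 5.2], $f$ is *almost proper* if $J_v=I_v\cap\mathfrak Y(O_v)$ for almost all $v$.

**Proposition 2.1.** *Let $f$ be an adelic $G$-torsor.*

1. *Suppose that $f$ is almost proper and that each $X(K_v)\to I_v$ has enough local sections. Then $X(\mathbf A)\to I$ is a trivial principal $G(\mathbf A)$-bundle. If each $I_v$ is closed, so is $I$.*
2. *Suppose that $f$ is not almost proper and that $X(\mathbf A)\ne\emptyset$. Then $I$ is not locally closed and $f_{\rm top}$ is not strict.*

*Proof:* (1) This is a variant of [GMB, Prop. 5.5]. Enlarge $S$ so that $J_v=I_v\cap\mathfrak Y(O_v)$ for all $v\notin S$. Then $I=Y(\mathbf A)\cap\prod I_v$, which gives the last assertion.

For $v\notin S$, the subset $\mathfrak Y(O_v)$ is open and closed in $Y(K_v)$. Indeed, in a Nagata compactification of $\mathfrak Y_{O_v}$ it is a union of fibres of the reduction map, which is locally constant. The same holds for $\mathfrak X$.

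So $J_v$ is covered by open subsets carrying sections with values in $\mathfrak X(O_v)$, and $I_v\smallsetminus J_v$ by open subsets carrying sections. For every $v$, each open cover of $I_v$ is refined by an open partition [GMB, Prop. 7.4]. We obtain continuous sections $s_v:I_v\to X(K_v)$ for all $v$, with $s_v(J_v)\subset\mathfrak X(O_v)$ for $v\notin S$.

The product $s$ of the $s_v$ is continuous on each $I\cap\mathfrak Y(\mathbf A_{S'})$, hence on $I$. The adelic topology commutes with fibre products, so $(y,g)\mapsto s(y)g$ is a homeomorphism $I\times G(\mathbf A)\to X(\mathbf A)$.

(2) Enlarging $S$, choose $x\in\mathfrak X(\mathbf A_S)$ and put $y=f(x)$. For $v$ in an infinite set $V_0\subset V\smallsetminus S$, there is a point $y'_v\in I_v\cap\mathfrak Y(O_v)$ outside $J_v$. For $B\subset V_0$, let $y^B$ be obtained from $y$ by substituting $y'_v$ for $y_v$ at each $v\in B$.

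Then $y^B\in I$ exactly when $B$ is finite, and so $y^B\in\overline I$ for all $B$. Every neighbourhood of $y$ contains all the $y^B$ with $B$ disjoint from some finite set. Taking $B$ infinite shows that $I$ is not open in $\overline I$.

Taking $B$ to be a singleton shows that $f(\mathfrak X(\mathbf A_S))$ is not open in $I$. Its inverse image $\mathfrak X(\mathbf A_S)\,G(\mathbf A)$ is open, so $f_{\rm top}$ is not strict. ∎

## 3 The "almost normal" property

### 3.1 Local version

For a valuation ring $O$ and $a=(a_1,\dots,a_n)\in O^n$, consider the condition
$$\mathrm N(O,a):\qquad \text{if } x\in F^n \text{ and } \textstyle\sum a_ix_i^p\in O, \text{ then } x\in O^n.$$
If $\mathfrak m=\pi O\neq0$, rescaling $x$ shows that it is equivalent to
$$\textstyle\sum a_ix_i^p\notin\pi^pO\quad\text{whenever the } x_i\in O \text{ are not all in }\mathfrak m.\tag{3.1}$$
In that case it depends only on $O/\pi^pO$ and the image of $a$.

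**Definition 3.1.** *A valuation ring $O$ containing a field $k$ is* $k$-normal *if $\mathrm N(O,a)$ holds for every tuple $a$ in $k$ that is linearly independent over $k^p$. It is* residually separable *if $\kappa/k$ is separable.*

Related ramification conditions occur in the model theory of valued fields [DF], [Di].

**Lemma 3.2.** *Let $O\neq F$ be a valuation ring containing $k$.*

1. *If $O$ is residually separable, it is $k$-normal.*
2. *If $O$ is $k$-normal, then $F/k$ is separable. For each finite purely inseparable $k'/k$, the ring $O\otimes_kk'$ is the valuation ring of the field $F\otimes_kk'$ above $O$.*
3. *If $O$ is $k$-normal but not residually separable, it has a prime ideal $\mathfrak p$ such that $O_{\mathfrak p}$ is residually separable and $O/\mathfrak p$ is a discrete valuation ring, geometrically regular over $k$.*

*Proof:* (1) MacLane's separability criterion, applied to $\kappa/k$, gives $|\sum a_ix_i^p|=\max|x_i|^p$.

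(2) If $\sum a_ix_i^p=0$, then all multiples of $x$ are integral, so $x=0$. Thus $F/k$ is separable.

We claim that for every power $q$ of $p$, an element $z\in F\otimes_k k^{1/q}$ with $z^q\in O$ lies in $O\otimes_k k^{1/q}$. For $q=p$ this is the definition. If $(e_\alpha)$ and $(f_\beta)$ are bases of $k$ over $k^p$ and over $k^q$, then $(e_\alpha f_\beta^p)$ is a basis over $k^{pq}$. The claim follows by induction from the identity
$$\sum_{\alpha,\beta} e_\alpha f_\beta^p\,x_{\alpha\beta}^{pq}=\sum_\alpha e_\alpha\Big(\sum_\beta f_\beta\, x_{\alpha\beta}^q\Big)^p .$$
Hence $O\otimes k'=\{z\in F\otimes k': z^q\in O\}$ whenever $k'\subset k^{1/q}$.

(3) There are $k^p$-independent $a_i\in k$ and elements $x_i\in O$, not all in $\mathfrak m$, with $c=\sum a_ix_i^p\in\mathfrak m$. If $\mathfrak m$ were not principal, we would have $\mathfrak m=\mathfrak m^p$, and so $c\in z^pO$ for some nonzero $z\in\mathfrak m$. The tuple $(x_i/z)$ would then contradict $\mathrm N(O,a)$.

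So $\mathfrak m=\pi O$. The ideal $\mathfrak p=\bigcap\pi^nO$ is prime, and $O/\mathfrak p$ is a discrete valuation ring, which is $k$-normal by (3.1). By (2), it is geometrically regular and its fraction field is separable over $k$. That field is the residue field of $O_{\mathfrak p}$. ∎

### 3.2 Adelic version

Suppose now that the $K_v$ are extensions of a field $K$, and that every element of $K^\times$ is a unit in almost all $O_v$. Thus $K\subset\mathbf A$, as in [GMB, §6.5].

**Definition 3.3.** *The family $(K_v)$ is* almost normal *if, for every tuple $a$ in $K$ that is linearly independent over $K^p$, the condition $\mathrm N(O_v,a)$ holds for almost all $v$.*

**Proposition 3.4.** *Let $K$ be the function field of an integral, normal, excellent noetherian scheme, for instance a normal variety over any field. Let $V$ be its set of points of codimension one, and $K_v$ the completion or the henselization of $K$ at $v$. Then the family is almost normal and the $K_v$ are admissible.*

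*Proof:* Admissibility follows from excellence. Passing to a nonempty affine open subset $\operatorname{Spec}A$ discards finitely many $v$. Put $b_i=a_i^{1/p}$. The elements of $\bigoplus Kb_i$ integral over $A$ form a finite $A$-module spanning this vector space. After inverting one element of $A$, this module is $\bigoplus Ab_i$. Then $\mathrm N(A_v,a)$ holds for all remaining $v$, and it passes to $O_v$ by (3.1). ∎

## 4 Reduction to smooth groups

### 4.1 A chain of subgroups

Condition (T) is preserved by every field extension. It holds for finite groups, and for the other classes listed in §1 by [GGMB, Lemme 2.4.5]. It is strictly weaker than $(*)$, as the group $\{x^p+ty^p=0\}\rtimes\mathbb G_m$ over $\mathbb F_p(t)$ shows.

The following construction is modelled on the proof of Gabber's compactification theorem [GGMB, §5]. Let $G$ be an algebraic $k$-group. Choose a finite purely inseparable $k'/k$ such that $H=(G_{k'})_{\rm red}$ is a smooth subgroup. For a $G$-torsor $E$ over a $k$-scheme $W$, the quotient $E_{k'}/H$ is finite, flat and radicial over $W_{k'}$. Its Weil restriction
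$$Q(E)=\mathrm R_{W_{k'}/W}(E_{k'}/H)$$
is affine and of finite presentation over $W$.

The group $G$ acts on $Q(G)$. Let $G_1$ be the stabilizer of the base point $q_0$. Then $G^\natural\subset G_1$ and $(G_1)_{k'}\subset H$, so $G_1\ne G$ unless $G$ is smooth. Iterating gives a chain
$$G=G_0\supset G_1\supset\dots\supset G_m=G^\natural .$$
If $G$ satisfies (T), so does each $G_i$.

**Lemma 4.1.** *The natural map $E/G_1\to Q(E)$ is an immersion. It is closed if $G$ satisfies* (T).

*Proof:* By fppf descent we may take $E=G$. The map is then the inclusion of an orbit, hence an immersion [DG, III.3.5.2].

Closedness follows from a classical argument of Steinberg. Let $\Gamma=(G_{\overline k})_{\rm red}$, and let $T$ be a maximal torus fixing $q_0$. Let $B\supset T$ be a Borel subgroup of the largest smooth connected affine subgroup of $\Gamma$. Then $Bq_0$ is an orbit of a unipotent group in an affine variety, so it is closed. Since $\Gamma/B$ is proper, $\Gamma q_0$ is closed too. ∎

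### 4.2 Two applications

**Proposition 4.2.** *Let $G$ be an algebraic $k$-group satisfying* (T).

1. *Let $E$ be a $G$-torsor over a $k$-normal valuation ring $O$. Every $e\in E(F)$ lies in a $G^\natural$-subtorsor of $E$ defined over $O$.*
2. *Let $k$ be an admissible valued field and $X\to Y$ a $G$-torsor of separated $k$-schemes of finite type. The image of $X(k)$ is closed in $Y(k)$.*

*Proof:* (1) We may assume $O\ne F$. By Lemma 3.2(2), the image of $e$ in the finite scheme $E_{k'}/H$ extends over $O\otimes k'$. This gives an $O$-point of $Q(E)$, which lies in $E/G_1$ by Lemma 4.1. Its inverse image in $E$ is a $G_1$-subtorsor containing $e$. Now iterate.

(2) We first show that $Q(X)(k)\to Y(k)$ is a closed topological embedding. We may assume $Y$ affine. Let $b_1,\dots,b_n$ be a basis of $k'/k$. A function $h$ on $X_{k'}/H$ has components $h_i$, which are functions on $Q(X)$. Finitely many such components generate the ring of $Q(X)$ over that of $Y$. For a large power $q$ of $p$, we have $b_i^q\in k$, and $\sum b_i^qh_i^q=h^q$ is a function on $Y$. It therefore suffices to show that
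$$\psi:k^n\to k,\qquad x\mapsto\textstyle\sum b_i^qx_i^q$$
is a closed embedding.

Since $\widehat k/k$ is separable, $\widehat k\otimes k'$ is a field. It is complete, and its topology is that of $\widehat k^n$. Its $q$-th power map $\widehat\psi:\widehat k^n\to\widehat k$ is thus a closed embedding. Moreover $\widehat\psi^{-1}(k)=k^n$, because $\widehat k\otimes k'$ is separable over $k'$. Hence $\psi$ is a closed embedding.

By Lemma 4.1 and iteration, $X/G^\natural$ is affine over $Y$, and $(X/G^\natural)(k)\to Y(k)$ is a closed embedding. It remains to apply (L1) to $X\to X/G^\natural$. ∎

## 5 Torsors over valuation rings

**Theorem 5.1.** *Let $G$ be an algebraic $k$-group satisfying* (T), *and $O$ a henselian $k$-normal valuation ring. Every $G$-torsor over $O$ that is trivial over $F$ is trivial.*

We use the following theorem of Bouthier, Česnavičius and Scavia [BCS, Th. 1.1.1], and only for discrete valuation rings.

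> **(BCS)** If $G$ is a smooth $k$-group and $R$ is a geometrically regular semilocal $k$-algebra, every generically trivial $G$-torsor over $R$ is trivial.

The other ingredient is the next statement, whose proof takes up most of this section.

**Proposition 5.2.** *Theorem 5.1 holds when $G$ is smooth and $O$ is residually separable.*

In §§5.1 and 5.2, $O$ is a residually separable valuation ring over $k$. We exclude the trivial case $O=F$. The strict henselization $\widetilde O$ is again such a ring and contains $k_s$. Let $\widetilde F$ be its fraction field. By descent, an $F$-point of a separated, finitely presented algebraic space over $O$ extends to $O$ if it extends to $\widetilde O$.

### 5.1 Integrality criteria

Recall that a smooth connected unipotent group is *wound* if it contains no $\mathbb G_a$.

**Lemma 5.3.** *Let $N$ be a smooth $k$-group whose identity component is wound unipotent. Then $D(O)=D(F)$ for every $N$-torsor $D$ over $O$.*

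*Proof:* We may assume that $O=\widetilde O$ and $k=k_s$, since woundness is preserved [CGP, B.3.2]. The assertion holds for finite groups. It also passes from smooth groups $N_1$ and $N/N_1$ to $N$: first extend the point in $D/N_1$, then in the fibre. By [CGP, B.3.3], we may thus assume that $N$ is connected, commutative and killed by $p$. We may also take $D=N$.

Then $N\subset\mathbb G_a^n$ is defined by an additive polynomial whose principal part $\sum c_jx_j^{q_j}$ has no nontrivial zero over $k$ [CGP, B.1.13, B.1.7]. It has none over $\kappa$ either, as $\kappa$ is separable over $k=k_s$.

Suppose that $x\in N(F)$ and $M=\max|x_j|^{q_j}>1$. Let $J$ be the set of indices attaining the maximum, and choose $l\in J$ with $q_l$ largest. The elements $y_j=x_j/x_l^{q_l/q_j}$, for $j\in J$, are units. So $\sum_{j\in J}c_jy_j^{q_j}$ is a unit, and the principal part has absolute value $M$ at $x$. All other monomials are smaller, which is a contradiction. ∎

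Let $G$ be smooth and connected, with no nontrivial split unipotent normal subgroup. If $G$ is also affine, it is called *quasi-reductive*. The largest smooth connected unipotent normal subgroup $R$ of $G_{\overline k}$ is defined over a finite purely inseparable extension $k'/k$. Put $G'=G_{k'}/R$ and $O'=O\otimes_kk'$. The next two lemmas adapt to general valuations the use made in [BCS] of the comparison map $i:G\to\mathrm R_{k'/k}G'$.

**Lemma 5.4.** *If the image of $g\in G(F)$ lies in $G'(O')$, then $g\in G(O)$.*

*Proof:* Let $N=\ker i$. Since $N_{k'}\subset R$, the group $N$ is unipotent. The largest split subgroup of $(N^\natural)^0$ [CGP, B.3.4] is normalized by $G(k_s)$. It is therefore normal in $G$, hence trivial. So $(N^\natural)^0$ is wound.

The group $G/N$ is closed in $\mathrm R_{k'/k}G'$, so $i(g)\in(G/N)(O)$. The fibre of $G$ over this point is an $N$-torsor over $O$ having $g$ as an $F$-point. Apply Proposition 4.2(1), then Lemma 5.3. ∎

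For a cocharacter $\lambda$ of an affine group, $P(\lambda)$ and $U(\lambda)$ denote the subgroups on which $\lim_{s\to0}\lambda(s)g\lambda(s)^{-1}$ exists, respectively equals $1$ [CGP, §2.1].

**Lemma 5.5.** *Let $G$ be quasi-reductive, $O$ strictly henselian, and $\lambda$ a cocharacter of $G_{k_s}$. Then $G(F)=G(O)\,P(\lambda)(F)$.*

*Proof:* Write $P=P(\lambda)$ and $U^-=U(\lambda^{-1})$, and use primes for their analogues in the reductive group $G'$. The open cell $U^-P$ is the inverse image of $U'^-P'$. Indeed, $U^-$ and $P$ map onto $U'^-$ and $P'$, and $R$ equals its own open cell [CGP, 2.1.9, 2.1.12].

Let $g\in G(F)$. Its image in the projective variety $G'/P'$ extends over the valuation ring $O'$. As $G(k_s)$ is dense in $G$, some $a\in G(k_s)$ moves the reduction of this point into the open cell. Then $ag=uy$ with $u\in U^-(F)$ and $y\in P(F)$, and the image of $u$ lies in $U'^-(O')$. Lemma 5.4 gives $u\in G(O)$. ∎

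### 5.2 The anisotropic case

The use of eigenvalues and traces below comes from Prasad's proof of the Bruhat–Tits–Rousseau theorem [Pr].

**Lemma 5.6.** *Let $G$ be quasi-reductive and $O$ henselian. Suppose that $\kappa$ is infinite and that $G_\kappa$ has no nontrivial cocharacter. Then $E(O)=E(F)$ for every $G$-torsor $E$ over $O$.*

*Proof:* No smooth connected subgroup of $G_\kappa$ has a nontrivial character, since a maximal $\kappa$-torus of that subgroup would then be isotropic. Let $\overline O$ be the unique valuation ring of $\overline F$ above $O$. It contains $\overline k$ and $\widetilde O$.

*Step 1: $G_F$ has no nontrivial cocharacter.* Let $\mu$ be one. By the conjugacy of maximal split tori [CGP, C.2.3], $\mu$ is conjugate under $G(\widetilde F)$ to a cocharacter $\lambda$ of $G_{k_s}$.

If $\lambda$ is central, then $\mu=\lambda$ is defined over $F\cap\widetilde O=O$. Its reduction is a nontrivial cocharacter of $G_\kappa$, which is excluded.

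Otherwise, after inverting $\mu$ if necessary, $\lambda$ has a positive weight on $\operatorname{Lie}G$. By Lemma 5.5, $P(\mu)_{\widetilde F}=aP(\lambda)a^{-1}$ for some $a\in G(\widetilde O)$. Schematic closure commutes with flat base change. So the closure $\mathcal P$ of $P(\mu)$ in $G_O$ becomes $aP(\lambda)a^{-1}$ over $\widetilde O$. Thus $\mathcal P_\kappa$ is smooth and connected, and the determinant of its adjoint representation is a nontrivial character. This is also excluded.

*Step 2: in any representation $\rho$ of $G_{\overline k}$, each $h\in G(F)$ has its trace in $\overline O$.* Some $p$-power of $h$ is semisimple. Taking the Zariski closure of the group it generates, we see that a further power $h^m$ lies in an $F$-torus $T$. By Step 1, $T$ is anisotropic.

For each character $\chi$ of $T_{F_s}$, the product of its Galois conjugates is therefore trivial. The conjugates of $\chi(h^m)$ all have the same absolute value, so $|\chi(h^m)|=1$. Hence the eigenvalues of $\rho(h)$ are units.

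Now let $e\in E(F)$. Write $e=\tilde eg$ with $\tilde e\in E(\widetilde O)$ and $g\in G(\widetilde F)$. Let $\rho:G_{\overline k}\to\mathrm{GL}_n$ be irreducible.

*Step 3: $\rho(g)\in\overline F^\times\,\mathrm{GL}_n(\overline O)$.* Put $\mathcal G=\underline{\rm Aut}_G(E)$. The formula $\gamma\tilde e=\tilde e\,\theta(\gamma)$ defines an isomorphism $\theta:\mathcal G_{\widetilde O}\to G_{\widetilde O}$. For $\gamma\in\mathcal G(O)$ we have $\gamma e=e\,g^{-1}\theta(\gamma)g$. Hence $g^{-1}\theta(\gamma)g\in G(F)$.

In a smooth connected affine $\kappa$-group, the subgroup generated by the $\kappa$-tori is normal with unipotent quotient [CGP, A.2.11]. So it maps onto the geometric reductive quotient. Its $\kappa$-points are dense because $\kappa$ is infinite. Apply this to $G_\kappa$ and $\mathcal G_\kappa$. By Burnside's theorem and the lemmas of Hensel and Nakayama, each of $\rho(G(O))$ and $\rho\theta(\mathcal G(O))$ spans $\mathrm M_n(\overline O)$ over $\overline O$.

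Step 2 and bilinearity now give
$$\operatorname{tr}\big(A\,\rho(g)^{-1}B\,\rho(g)\big)\in\overline O\qquad\text{for all }A,B\in \mathrm M_n(\overline O).$$
Taking elementary matrices, we find that any entry of $\rho(g)$ times any entry of $\rho(g)^{-1}$ is integral. If $c$ is a largest entry of $\rho(g)$, then $c^{-1}\rho(g)\in\mathrm{GL}_n(\overline O)$.

*Step 4: $\det\rho(g)$ is a unit.* Some $p$-power $\chi$ of $\det\rho$ is defined over $k_s$. For $\sigma\in\mathrm{Gal}(\widetilde F/F)=\mathrm{Gal}(\kappa_s/\kappa)$, the equality $\sigma(e)=e$ gives $\sigma(g)\in G(\widetilde O)g$. Therefore
$$|({}^\sigma\chi)(g)|=|({}^\sigma\chi)(\sigma g)|=|\chi(g)|.$$
The product of the distinct characters ${}^\sigma\chi$ defines a character of $G_\kappa$, so it is trivial. Hence $|\chi(g)|=1$.

Thus $\rho(g)\in\mathrm{GL}_n(\overline O)$ for every irreducible $\rho$. The semisimplification of a faithful representation of the reductive group $G'_{\overline k}$ has a normal unipotent kernel, which must be finite. It is thus a finite morphism, and the image of $g$ lies in $G'(\overline O)$. By Lemma 3.2(2), this image lies in $G'(\widetilde O\otimes k')$. Lemma 5.4 gives $g\in G(\widetilde O)$. So $e$ extends to $\widetilde O$, hence to $O$. ∎

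### 5.3 End of the proofs

*Proof of Proposition 5.2:* We argue by induction on $\dim G$, for all $k$ and $O$ at once. Let $e\in E(F)$. Its image in the finite scheme $E/G^0$ extends over $O$, so we may assume $G$ connected. By Lang's theorem we may assume $\kappa$ infinite.

Let $L$ be the largest smooth connected affine normal subgroup of $G$. The quotient $A=G/L$ is a pseudo-abelian variety, hence an extension of a unipotent group by an abelian variety [To, Th. 2.1]. So $A_{\overline k}$ contains no torus, and the group $A'$ of §5.1 is an abelian variety. Lemma 5.4 gives $A(\widetilde O)=A(\widetilde F)$. The image of $e$ in $E/L$ therefore extends over $O$, and we may replace $G$ by $L$.

Suppose that $G$ has a nontrivial normal subgroup $N$ which is split unipotent or a split torus. By induction, $E/N$ has an $O$-point. It lifts to $E$, since $N$-torsors over a local ring are trivial. In particular, we may assume $G$ quasi-reductive. If $G_\kappa$ has no nontrivial cocharacter, Lemma 5.6 applies.

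Otherwise we lift $\kappa$ to an ultrapower of $O$, as in [ADF]. Each finitely generated subextension of $\kappa/k$ is separably generated, so it lifts to $O$ by Hensel's lemma. Choose an ultrafilter on the directed set of these subextensions that contains all final segments. The lifts define a $k$-embedding of $\kappa$ into the ultrapower $O^*$, inducing the diagonal map to the residue field $\kappa^*$.

The extension $\kappa^*/\kappa$ is separable, and $G_\kappa$ is quasi-reductive [CGP, B.3.5]. Since $E$ is affine and finitely presented, it has an $O$-point if it has an $O^*$-point. Replacing $(k,O)$ by $(\kappa,O^*)$, we may thus assume that $G$ has a nontrivial cocharacter $\lambda$.

If $\lambda$ is central, its image is a normal split torus, a case already treated. If not, we may assume $P(\lambda)\ne G$. By Lemma 5.5, the image of $e$ in $E/P(\lambda)$ extends over $\widetilde O$, hence over $O$. So $e$ lies in a $P(\lambda)$-subtorsor defined over $O$, which is trivial by induction. ∎

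*Proof of Theorem 5.1:* By Proposition 4.2(1), we may assume $G$ smooth. By Proposition 5.2, we may assume that we are in the case of Lemma 3.2(3).

The ring $O_{\mathfrak p}$ is henselian [EP, Cor. 4.1.4], so $E$ is trivial over it by Proposition 5.2. Hence $E$ is trivial over its residue field, which is the fraction field of $O/\mathfrak p$. By (BCS), $E$ is trivial over $O/\mathfrak p$. It is then trivial over $\kappa$, and so over $O$. ∎

## 6 The case of adelic torsors

**Theorem 6.1.** *Let $K$ be a field of characteristic $p$ and $(K_v)$ an almost normal family of henselian valued extensions of $K$. Let $G$ be an algebraic $K$-group. Assume either that $G$ is smooth, or that $G$ satisfies* (T) *and the $K_v$ are admissible. Then every adelic $G$-torsor $f:X\to Y$ is almost proper, and:*

1. *the image $I$ of $f_{\rm top}$ is closed in $Y(\mathbf A)$;*
2. *the map $X(\mathbf A)\to I$ is a trivial principal $G(\mathbf A)$-bundle.*

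*In particular, this holds for all groups satisfying* (T) *and all the families of Proposition 3.4.*

*Proof:* By (L1), or by (L2) and Proposition 4.2(2), each $I_v$ is closed and $X(K_v)\to I_v$ has enough local sections. By Proposition 2.1(1), it remains to prove almost properness.

Suppose it fails. For $v$ in an infinite set $V_0$, there is then a point $y_v\in I_v\cap\mathfrak Y(O_v)$ outside $J_v$. Choose a nonprincipal ultrafilter $\mathcal U$ on $V_0$, and put
$$O=\varinjlim_{B\in\mathcal U}\ \prod_{v\in B}O_v,\qquad F=\varinjlim_{B\in\mathcal U}\ \prod_{v\in B}K_v .$$
Then $O$ is a henselian valuation ring with fraction field $F$. As $\mathcal U$ is nonprincipal, $O$ is an $\mathbf A$-algebra and so contains $K$. Almost normality of the family implies that $O$ is $K$-normal.

Points of a finitely presented scheme commute with filtered colimits, and with products of local rings [GMB, §4.1]. So $X(O)$ is the ultraproduct of the sets $\mathfrak X(O_v)$, and similarly for $Y$ and for $F$. The $y_v$ thus define a point of $Y(O)$ that lifts to $X(F)$ but not to $X(O)$. The fibre of $f$ over this point contradicts Theorem 5.1. ∎

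**Corollary 6.2.** *In the setting of Proposition 3.4, let $u:H\to H'$ be a homomorphism of algebraic $K$-groups, with $H$ smooth or commutative. Then $H(\mathbf A)\to H'(\mathbf A)$ has closed image and admits a continuous section over that image.*

*Proof:* The kernel satisfies (T), and $H/\ker u\to H'$ is a closed immersion. ∎

**Remarks 6.3.**

1. *Almost normality is necessary* when the $K_v$ are separable over $K$. For $a$ as in Definition 3.3, the map $x\mapsto\sum a_ix_i^p$ is a torsor under a commutative group, and it is injective on $K_v$-points. So it is almost proper exactly when $\mathrm N(O_v,a)$ holds for almost all $v$. Otherwise both conclusions fail, by Proposition 2.1(2).
2. *The theorem fails for smooth $\mathbf A$-groups in general.* Let $K$ be global, and let $\varpi$ be an adele all of whose components are uniformizers. The map $(x,y)\mapsto x^p-x+\varpi y$ is a torsor under a smooth affine $\mathbf A$-group. It is surjective on $K_v$-points and never on $O_v$-points, so Proposition 2.1(2) applies.
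3. For a global field with its completions, neither §5 nor (BCS) is needed. The residue field of the ultraproduct is then pseudo-algebraically closed. Proposition 4.2(1) and passage to the identity component give a geometrically integral torsor, which has a point over that field.

## 7 The case of global fields

In this section $K$ is a global function field and $(K_v)$ is the family of its completions.

**Proposition 7.1.** *Let $f$ be an adelic torsor with $X(\mathbf A)\neq\emptyset$. The following are equivalent: $f$ is almost proper; $I$ is locally closed; $f_{\rm top}$ is strict; $X(\mathbf A)\to I$ is a trivial principal bundle.*

*Proof:* By Proposition 2.1 and (L2), we need only show that almost properness implies local closedness. For $S$ large, $I\cap\mathfrak Y(\mathbf A_S)=\prod_{v\in S}I_v\times\prod_{v\notin S}J_v$. The $I_v$ are locally closed and the $J_v$ are compact. ∎

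For example, the torsor $\mathbb G_a\rtimes\mathbb G_m\to\mathbb A^1$, $(x,y)\mapsto x^p+ty^p$, of [GMB, §6.6] is not almost proper, as one sees by taking $y$ to be a uniformizer. Its adelic image is therefore not locally closed. This corrects the last assertion of that paragraph in the arXiv version.

### 7.1 The optimal geometric condition

Let $\Gamma$ be an affine algebraic group over $\overline K$. A *form* of $\Gamma$ is a group $G$ over a finite extension $L\subset\overline K$ of $K$, with $G_{\overline K}\cong\Gamma$. Its adelic torsors are taken over the adeles of $L$.

**Theorem 7.2.** *The following are equivalent:*

1. *the tori of $\Gamma$ act trivially on $\operatorname{Lie}\Gamma/\operatorname{Lie}\Gamma_{\rm red}$;*
2. *every form of $\Gamma$ satisfies* (T);
3. *the conclusions of Theorem 6.1 hold for every form of $\Gamma$;*
4. *every adelic torsor under a form of $\Gamma$ has locally closed image.*

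*Proof:* (1)⇒(2). Let $G$ be a form over $L$, and let $j:T=\mathbb G_m^r\to\Gamma$ be a maximal torus. The functor $\mathcal H=\underline{\rm Hom}(\mathbb G_m^r,G)$ is an $L$-scheme locally of finite type, being closed in the corresponding scheme for $\mathrm{GL}_n\supset G$. The embeddings form an open subset, defined by the condition that the weights generate $\mathbb Z^r$.

The tangent space at $j$ is $\mathrm Z^1(T,\operatorname{Lie}\Gamma)=\operatorname{Lie}\Gamma/(\operatorname{Lie}\Gamma)^T$. By (1), its dimension is that of the $\Gamma_{\rm red}$-orbit of $j$. So $\mathcal H$ is smooth at $j$, and some embedding is defined over $L_s$. Its image lies in $(G^\natural)_{L_s}$.

(2)⇒(3) is Theorem 6.1, and (3)⇒(4) is clear.

(4)⇒(1). We generalize the example of [GGMB, §7.1]. If (1) fails, some cocharacter $\lambda$ has a positive weight on $\operatorname{Lie}\Gamma/\operatorname{Lie}\Gamma_{\rm red}$. The group $U=U_\Gamma(\lambda)$ has reduced subgroup $U_{\rm red}=U\cap\Gamma_{\rm red}$, and comparing Lie algebras shows that $U$ is not smooth [CGP, 2.1.8].

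Choose a finite extension $L_0/K$ over which $\Gamma$, $\Gamma_{\rm red}$, $\lambda$ and an embedding $U\subset\mathrm{GL}_n$ are defined. We keep the same names for these models. Put $L=L_0^{1/p}$, and let $\partial$ be a nonzero derivation of $L_s$. It vanishes on $L_0$.

*There is a $U$-torsor over $L_s$ with no $L_s$-point.* Consider $\phi:\mathrm{GL}_n\to Z=\mathrm{GL}_n/U$ over $L_0$. As $U$ is not smooth, the image of $d\phi$ defines a proper homogeneous subbundle of the tangent bundle of $Z$. On some nonempty open subset, there are thus étale coordinates $u_1,\dots,u_d$ and a form $\omega=\sum c_i\,du_i$, with $c_1$ invertible and $\phi^*\omega=0$.

A point $z$ of this open subset that lifts to $\mathrm{GL}_n(L_s)$ satisfies $\sum c_i(z)\,\partial(u_i(z))=0$. But the tuples $b\in L_s^d$ with $\partial b_1\ne0$ and $\partial b_i=0$ for $i>1$ are Zariski dense. One of them equals $u(z)$ for an $L_s$-point $z$, and this $z$ does not lift.

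Let $D=\phi^{-1}(z)$. We may assume that $D$ is defined over $L$, after a finite separable extension. The induced $\Gamma$-torsor $D'$ has no $L_s$-point either. Indeed, $D/U_{\rm red}\to D'/\Gamma_{\rm red}$ is a closed immersion of finite one-point schemes, and $D\to D/U_{\rm red}$ is smooth. Consequently $D'(L_v)=\emptyset$ for all $v$, as $L_v/L$ is separable.

Conjugation by $\lambda(s)$ extends to a homomorphism $U\times\mathbb A^1\to\Gamma\times\mathbb A^1$ which is trivial at $s=0$. Pushing $D$ out along it gives a $\Gamma$-torsor $\mathcal D$ over $\mathbb A^1$. This torsor is isomorphic to $D'\times\mathbb G_m$ over $\mathbb G_m$, and it is trivial at $0$.

Put $G=\underline{\rm Aut}_\Gamma(D')$ and $X=\underline{\rm Isom}_\Gamma(D'\times\mathbb A^1,\mathcal D)$. Then $G$ is a form of $\Gamma$, and $X\to\mathbb A^1$ is a $G$-torsor. Its adelic image contains every idele, and contains no adele with a zero component. The image and its complement are both dense, so the image is not locally closed. ∎

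### 7.2 A criterion for an individual group

We denote by (LU) local uniformization over $\mathbb F_p$: every finite subset of a valuation ring $O$ of characteristic $p$ lies in a regular local ring that is dominated by $O$ and essentially of finite type over $\mathbb F_p$. Proofs of resolution of singularities, which implies (LU), were announced in 2026 (see [Ti] and the report [JS]). We have not checked them, and we keep (LU) as a hypothesis.

**Theorem 7.3.** *Let $G$ be an affine algebraic $K$-group. Consider the conditions:*

1. *the conclusions of Theorem 6.1 hold for $G$;*
2. *every adelic $G$-torsor has locally closed image;*
3. *every adelic $G$-torsor induces a strict map;*
4. *for every closed point $\xi$ of $\mathbb A^1_K$, every generically trivial $G$-torsor over the complete local ring $\widehat{\mathcal O}_\xi$ is trivial.*

*Then (1)⇒(2)⇔(3)⇒(4). If* (LU) *holds, all four conditions are equivalent.*

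*Proof:* (1)⇒(2) is clear. Taking the disjoint union with the trivial torsor over $\operatorname{Spec}\mathbf A$ makes $X(\mathbf A)$ nonempty without affecting almost properness. By Proposition 7.1, each of (2) and (3) therefore means that all adelic $G$-torsors are almost proper. We introduce an auxiliary condition.

> **(E)** If $E$ is a $G$-torsor over a smooth connected affine $K$-scheme $W$, then every section $e$ over a dense open subset $W_0$ lies in a $G^\natural$-subtorsor defined over $W$.

*Each of (2) and (4) implies* (E). Suppose that $(W,E,e)$ violates (E). Let $i<m$ be maximal such that $e$ lies in a $G_i$-subtorsor $E_i$ over $W$. Since $W$ is geometrically normal, the image of $e$ in $Q(E_i)$ extends to a section $\sigma$ over $W$. By Lemma 4.1, $\sigma^{-1}(E_i/G_{i+1})$ is a subscheme of $W$. It contains $W_0$, so it is open. By maximality it omits a closed point $w$.

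Let $D$ be the closure of $eG^\natural$ in $E$. It lies in $E_i$ and maps into $\sigma(W)$, so its fibre over $w$ is empty. On the other hand, if $F/K$ is separable, every $F$-point of $E$ above $W_0$ lies in $D$, since $G(F)=G^\natural(F)$.

Spread these objects out over a ring of $S$-integers, with $W$ smooth and $D$ empty over the closure of $w$. For infinitely many $v$, this closure has a point over the residue field of $v$. This follows from Chebotarev's theorem for the separable part of $K(w)/K$, and from the perfection of finite fields.

By Hensel's lemma such a point lifts to $W(O_v)$. We may choose the lift in $W_0(K_v)$, which is dense in $W(K_v)$. This point lifts to $E(K_v)$. It does not lift to $E(O_v)$, since a lift would lie in $D(O_v)$. So (2) fails.

Since $[K:K^p]=p$, the extension $K(w)/K$ is simple. So $K(w)$ is the residue field of a closed point $\xi\in\mathbb A^1_K$. Lift $w$ to a point of $W(\widehat{\mathcal O}_\xi)$ lying generically in $W_0$. The same argument shows that (4) fails.

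(E) *implies (4).* Assume (E). Let $O$ be a henselian $K$-normal valuation ring which is a filtered colimit of smooth $K$-algebras. A torsor over $O$ and a generic section descend to one of these algebras. By (E) and Theorem 5.1 for $G^\natural$, the torsor is trivial. This applies to $\widehat{\mathcal O}_\xi$, which is geometrically regular over $K$, by Popescu's theorem [St, Tag 07GC].

(E) *and* (LU) *imply (1).* Let $O\ne F$ be a henselian $K$-normal valuation ring. By (LU), it is a filtered union of regular local rings $R$ that it dominates and that are essentially of finite type over $K$.

Choose $t\in K\smallsetminus K^p$. For $a\in R$ we cannot have $t-a^p\in\mathfrak m_R^2$. Otherwise
$$\sum_{j=0}^{p-1}t^j\,(a^{p-1-j})^p=(t-a^p)^{p-1}$$
would lie in $z^pO$ for some nonzero $z\in\mathfrak m$, contradicting $K$-normality. Hence $R\otimes_KK^{1/p}=R[T]/(T^p-t)$ is regular, and $R$ is essentially smooth over $K$ [St, Tag 07E5].

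By the previous step, generically trivial $G$-torsors over every such $O$ are trivial. The proof of Theorem 6.1 then gives almost properness. By (L2) and Proposition 2.1(1), it remains to see that each $I_v$ is closed.

Let $y_n\in I_v$ tend to $y$. In a nonprincipal ultrapower of $K_v$ indexed by $\mathbb N$, let $O$ be the ring of bounded elements. It is a henselian valuation ring containing $K_v$. By local compactness its residue field is $K_v$, so it is $K$-normal. The sequence $(y_n)$ defines a point of $Y(O)$ reducing to $y$, and the fibre of $f$ over it is generically trivial. That fibre is therefore trivial, and $y\in I_v$. ∎

### 7.3 An example with closed local images

Let $K=\mathbb F_p(t)$. Let $B$ be the group of matrices $b=\left(\begin{smallmatrix}c&0\\x&1\end{smallmatrix}\right)$ with $c$ invertible. An exponent $(p)$ means that all entries are raised to the $p$-th power. Define a representation $\rho$ and an orbit map $\varphi$ by
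$$\rho(b)=c^{-1}b^{(p)},\qquad \varphi(b)=\rho(b)\begin{pmatrix}1\\-t\end{pmatrix}=\begin{pmatrix}c^{p-1}\\(x^p-t)/c\end{pmatrix}.$$
The group $M=\mathbb G_a^2\rtimes_\rho B$ acts transitively on $\mathbb A^2$ by $(w,b)\cdot y=w^{(p)}+\rho(b)^{(p)}y$. The map
$$f:M\to\mathbb A^2,\qquad f(w,b)=w^{(p)}+t\,\varphi(b)^{(p)}$$
is an orbit map for this action, hence a torsor under a stabilizer $G$.

**Proposition 7.4.** *For every $v$, every $G$-torsor over a $K_v$-variety has closed image on $K_v$-points. However, the adelic image of $f$ is not locally closed, and $f_{\rm top}$ is not strict.*

*Proof:* The subfield $K_v^p$ is closed and does not contain $t$, so $|x^p-t|$ is bounded below by a positive constant on $K_v$. If $\varphi(b)$ stays bounded, then $c$, $x$ and $c^{-1}$ stay bounded. Thus $\varphi$ is proper on $K_v$-points.

The map $(\alpha,\beta)\mapsto\alpha^p+t\beta^p$ is a closed embedding $K_v^2\to K_v$, so $f(M(K_v))$ is closed. Since $M$ is split solvable, $M$-torsors are Zariski-locally trivial. Every $G$-torsor is therefore Zariski-locally a pullback of $f$. This proves the first assertion.

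Now suppose $t\in O_v$. The residue field is perfect, so we can choose $x\in O_v$ such that $c=x^p-t$ is a nonunit. Then $f(0,b)$ is integral. Every preimage of this point in $M(K_v)$ has the same value of $c^{p-1}$, so none lies in $M(O_v)$. Hence $f$ is not almost proper, and Proposition 7.1 applies. ∎

## References

[ADF] S. Anscombe, P. Dittmann and A. Fehm, *Axiomatizing the existential theory of $\mathbb F_q((t))$*, Algebra Number Theory **17** (2023), 2013–2032.

[BCS] A. Bouthier, K. Česnavičius and F. Scavia, *Generically trivial torsors under constant groups*, arXiv:2505.00505.

[CGP] B. Conrad, O. Gabber and G. Prasad, "Pseudo-reductive groups", 2nd edition, Cambridge University Press, 2015.

[DG] M. Demazure and P. Gabriel, "Groupes algébriques", Masson, 1970.

[Di] P. Dittmann, *Existential theories of henselian valued fields under a formal smoothness assumption*, arXiv:2602.20736.

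[DF] P. Dittmann and A. Fehm, *On the existential theory of the completions of a global field*, arXiv:2401.11930.

[EP] A. J. Engler and A. Prestel, "Valued fields", Springer, 2005.

[FG] M. Florence and P. Gille, *Residues on affine Grassmannians*, J. Reine Angew. Math. **776** (2021), 119–150.

[GGMB] O. Gabber, P. Gille and L. Moret-Bailly, *Fibrés principaux sur les corps valués henséliens*, Algebr. Geom. **1** (2014), 573–612.

[GMB] P. Gille and L. Moret-Bailly, *Fibrés principaux et adèles*, Ann. Sc. Norm. Super. Pisa Cl. Sci.; arXiv:2103.10076.

[Gu] N. Guo, *The Grothendieck–Serre conjecture over valuation rings*, Compos. Math. **160** (2024), 317–355.

[JS] *Report on the first Jane Street Math+AI Workshop*, arXiv:2612.50916.

[Pr] G. Prasad, *Elementary proof of a theorem of Bruhat–Tits–Rousseau and of a theorem of Tits*, Bull. Soc. Math. France **110** (1982), 197–202.

[Ro] Z. Rosengarten, *Tate duality in positive dimension over function fields*, Mem. Amer. Math. Soc. **290** (2023); arXiv:1805.00522.

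[St] The Stacks project authors, *The Stacks Project*, https://stacks.math.columbia.edu.

[Ti] C. Tian, *Resolution of singularities in positive characteristic: Frobenius–Hasse towers and exceptional-history descent*, arXiv:2608.20066.

[To] B. Totaro, *Pseudo-abelian varieties*, Ann. Sci. Éc. Norm. Supér. **46** (2013), 693–721.
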